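\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\SL}{{\rm SL}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title{On the weight at which eta-quotients begin to span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouse and Webb found the $121$ levels $N\le 500$ at which holomorphic eta-quotients generate the graded ring of modular forms for $\Gamma_0(N)$. We study the same question for unbounded level and weight. If $N$ is a multiple of one of their levels, such as $4$, $6$ or $9$, we show that eta-quotients span $M_k(\Gamma_0(N))$ for all large even $k$. We bound the threshold above and below in terms of gaps between divisors. The bounds agree up to a factor $N^{o(1)}$ whenever the largest prime factor of $N$ is repeated. We also show that spanning in weight $k$ forces $\log N\ll 4^k$, so the graded ring is generated by eta-quotients at only finitely many levels.
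\end{abstract}

\maketitle

\section{Introduction}

Dedekind's function $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$, where $q=e^{2\pi iz}$, has no zeros on the upper half plane $\H$, and $\Delta=\eta^{24}$ is the cusp form of weight $12$ and level one. By an \emph{eta-quotient} of level $N$ we mean a product
\[
f(z)=\prod_{d\mid N}\eta(dz)^{r_d},\qquad r_d\in\Z .
\]
Its weight is $\frac12\sum r_d$. Newman \cite{Newman} showed that an eta-quotient of weight zero is a modular function for $\Gamma_0(N)$ provided that
\begin{equation}\label{newman}
\sum d\,r_d\equiv\sum\frac Nd\,r_d\equiv0\pmod{24}
\quad\text{and}\quad\prod d^{r_d}\in(\Q^\times)^2 .
\end{equation}
The behavior at the cusps is described by a theorem of Ligozat \cite{Ligozat}. For divisors $c,d$ of $N$, put
\[
w_N(c)=\lcm(c,N/c),\qquad a(c,d)=\frac{\gcd(c,d)^2}{cd}.
\]

\begin{thmnonum}
At every cusp of $X_0(N)$ with denominator $c$, the order of $f$ is
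\[
\ord_c(f)=\frac{w_N(c)}{24}\sum_{d\mid N}a(c,d)\,r_d .
\]
\end{thmnonum}

Ono \cite{Ono} asked which spaces of modular forms are generated by eta-quotients. Rouse and Webb \cite[Theorem 1]{RW} showed by computation that the graded ring of $\Gamma_0(N)$ is generated by holomorphic eta-quotients for exactly $121$ levels $N\le500$. They observed, as did Bhattacharya \cite[\S3]{B1} independently, that $M_k(\Gamma_0(N))$ is not spanned when $k$ and the number of divisors of $N$ are fixed and $N$ is large. This is still the answer to Ono's question quoted in \cite{B2}. Prime, semiprime and squarefree levels are studied in \cite{AJK,AAHOS,Allen}, and some particular graded rings in \cite{Gan}.

These results suggest that a level has to be sufficiently composite. Our aim is to say what this means and to prove that it is also enough.

\section{Spanning with holomorphic eta-quotients}

Throughout, $k$ is a positive even integer. We call $M_k(\Gamma_0(N))$ \emph{spanned} if it is the linear span of the eta-quotients of level $N$ that it contains. Let $\kappa(N)$ be the least even $K\ge2$ such that $M_k(\Gamma_0(N))$ is spanned for all $k\ge K$, and let $\kappa(N)=\infty$ if there is none. The graded ring is generated by eta-quotients exactly when $\kappa(N)=2$.

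Let $\rho(n)$ be the largest ratio of two consecutive divisors of $n$, with $\rho(1)=1$. If $P$ is the largest prime whose square divides $N$, put
\[
N^*=\prod_{p\le P}p^{\lceil\ord_p(N)/2\rceil}.
\]
If $N$ is squarefree, put $N^*=1$.

\begin{thm}\label{main}
Let $\eps>0$.
\begin{enumerate}
\item For any $N$, if $M_k(\Gamma_0(N))$ is spanned, then
\[
k\gg_\eps N^{-\eps}\bigl(\rho(N)^{1/2}+\rho(N^*)\bigr).
\]
\item Suppose that $\kappa(N_0)$ is finite. For example, $N_0$ may be $4$, $6$, $9$ or any other of the $121$ levels of \cite{RW}. Then every multiple $N$ of $N_0$ satisfies
\[
\kappa(N)\ll_{\eps,N_0}N^{\eps}\bigl(\rho(N)+\rho(N^*)\bigr).
\]
\end{enumerate}
\end{thm}

In particular, along a sequence of multiples of $N_0$, we have $\kappa(N)=N^{o(1)}$ if and only if both $\rho(N)$ and $\rho(N^*)$ are $N^{o(1)}$. When $\rho(N^*)\ge\rho(N)$, the two bounds meet.

\begin{cor}\label{sharp}
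Let $N$ be a multiple of $N_0$ that is divisible by the square of its largest prime factor. If $N$ is large in terms of $\eps$ and $N_0$, then $M_k(\Gamma_0(N))$ is spanned for every $k\ge\rho(N^*)N^\eps$, and for no $k\le\rho(N^*)N^{-\eps}$. In particular,
\[
\kappa(n^2)=\rho(n)\,n^{o(1)}\qquad\text{whenever }\gcd(n,6)>1 .
\]
\end{cor}

{\bf Example.} For primes $p$, we have $\kappa(4p^2)=p^{1+o(1)}$. For $N=n!$, we have $\kappa(N)=N^{o(1)}$. If $N=4^jp^2$ with $4^j/2<p<4^j$, then $\rho(N)=2$, and yet $\kappa(N)=N^{1/6+o(1)}$. So the divisors of $N$ can be as dense as possible while the threshold is a power of $N$.

Our second theorem concerns a fixed weight, with no restriction on the number of divisors of the level.

\begin{thm}\label{finite}
There is an effectively computable absolute constant $C$ such that $\log N\le C\cdot4^k$ whenever $M_k(\Gamma_0(N))$ is spanned. In particular, the graded ring of modular forms for $\Gamma_0(N)$ is generated by eta-quotients for only finitely many $N$.
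\end{thm}

\begin{rem}
Finiteness alone can also be deduced from Mersmann's theorem on simple holomorphic eta-quotients \cite{Mersmann,B1}, which shows that $M_k(\Gamma_0(N))$ contains $O_k(d(N)^{2k})$ eta-quotients. Our proof does not use that theorem, and it gives the dependence on $k$.
\end{rem}

\begin{rem}
These results fall short of a complete answer to Ono's question. We do not determine the finite list in Theorem~\ref{finite}. When $\rho(N)$ dominates, we do not close the gap between the exponents $1/2$ and $1$; for $N=4p$ we obtain only $p^{1/2-\eps}\ll\kappa(N)\ll p^{1+\eps}$. Some hypothesis is needed in Theorem~\ref{main}(2), since $\kappa(N)=\infty$ if $\Gamma_0(N)$ has an elliptic point, and we do not classify the levels with $\kappa(N)$ finite.
\end{rem}

The upper bound is proved by enlarging the level in steps. Introducing a new prime $p$ requires a positivity statement for the Hecke correspondence $T_p$ on $X_0(M)\times X_0(M)$. Raising the exponent of a prime requires interpolation at the cusps. Several ideas are borrowed. Splitting an eta-quotient along large primes goes back to Mersmann and Bhattacharya. The use of adjunction and the Hodge index theorem on the square of a curve follows Vojta \cite{Vojta}. Lemma~\ref{small} adapts the method, based on Hecke operators and gonality, that is used to find the automorphisms of modular curves \cite{KM,DLM}.

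\section{Background}

The letters $p$ and $\ell$ denote primes, and $e(x)=e^{2\pi ix}$. We write $\omega(N)$ and $d(N)$ for the numbers of prime factors and of divisors of $N$. Let $\psi(N)=[\SL_2(\Z):\Gamma_0(N)]$ and
\[
\Phi(N)=\frac{\psi(N)}{\phi(N)}=\prod_{\ell\mid N}\frac{\ell+1}{\ell-1}.
\]
Each of $2^{\omega(N)}$, $d(N)$ and $\Phi(N)$ is $O(N^\eps)$. The value of $\eps$ may change from line to line.

We abbreviate $M_k(\Gamma_0(N))$ to $M_k(N)$, and write $\cH_k(N)$ for the span of the eta-quotients in it. The graded ring of even weight forms for a group $\Gamma$ is $M(\Gamma)$. A product of two spaces of forms means the span of all products, and $(f|V(s))(z)=f(sz)$.

Let $n_{<p}$ be the largest divisor of $n$ whose prime factors are all less than $p$. Tenenbaum \cite{Tenenbaum} showed that for $n>1$,
\begin{equation}\label{rho}
\rho(n)=\max_{p\mid n}\,p/n_{<p}.
\end{equation}

\begin{lem}\label{digits}
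Every integer $m$ with $1\le m\le n$ is a sum of at most $\rho(n)\log_2(2m)$ divisors of $n$, with repetition allowed.
\end{lem}

\begin{proof}
Let $b$ be the largest divisor of $n$ with $b\le m$. Then $m/b\le\rho(n)$. Subtracting $\lfloor m/b\rfloor$ copies of $b$ leaves less than $m/2$, and we repeat.
\end{proof}

Let $A_N$ be the matrix $(a(c,d))_{c,d\mid N}$. Its structure is well known (see \cite[\S2]{B1}). It is the tensor product over $\ell^e\,\|\,N$ of the matrices $(\ell^{-|i-j|})_{0\le i,j\le e}$. The inverse of such a factor is $(1-\ell^{-2})^{-1}$ times a tridiagonal matrix, with diagonal $(1,1+\ell^{-2},\dots,1+\ell^{-2},1)$ and adjacent entries $-1/\ell$. Hence the absolute row sums of $A_N$ and of $A_N^{-1}$ are at most $\Phi(N)$. As $d$ runs over the divisors of $N$, the number $1/a(c,d)$ runs over all divisors of $w_N(c)$. So does $\ord_c(\Delta(dz))$.

Put $g_c=\gcd(c,N/c)$. We use the model of $X_0(N)$ over $\Q$ whose functions are those with rational $q$-expansion. The $\phi(g_c)$ cusps with denominator $c$ form one Galois orbit, with field of definition $\Q(e(1/g_c))$; see \cite[Theorem 1.3.1]{Stevens}.

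We will need leading coefficients at the cusp $1/c$. Write $c/d=c_1/d_1$ in lowest terms, and let $\overline{c_1}$ be an inverse of $c_1$ modulo $d_1$. Then $\mat d0c1\in\SL_2(\Z)\mat{d/d_1}{\overline{c_1}}0{d_1}$. It follows that
\begin{equation}\label{lead}
(cz+1)^{-12}\Delta\Bigl(\frac{dz}{cz+1}\Bigr)\quad\text{has leading coefficient}\quad d_1^{-12}\,e(\overline{c_1}/d_1).
\end{equation}

Suppose that $\Gamma_0(M)$ has no elliptic points, and put $\mu=\psi(M)$. Let $\cL$ be the line bundle of logarithmic differentials on $X_0(M)$. Then $\deg\cL=\mu/6$ and $M_{2m}(M)=H^0(\cL^m)$. There are at least two cusps, so the genus is at most $\mu/12$ and $\cL$ has no base points.

We use the following further results.
\begin{itemize}
\item The gonality of $X_0(M)$ is at least $7\psi(M)/800$ \cite{Abramovich}.
\item For $p\nmid M$, the operator $T_p$ on $J_0(M)$ reduces modulo $p$ to the sum of Frobenius and Verschiebung. Its eigenvalues have absolute value at most $2\sqrt p$ (Eichler, Shimura, Igusa and Weil; see \cite[Chapter 8]{DS}).
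\item If $X_0(p)$ has genus $g$, then $S_2(\Gamma_0(p))$ contains forms of each order $1,\dots,g$ at $\infty$ \cite{Ogg}.
\item Fix $\delta<0$ and $r$ modulo $2M$. The positive definite forms $[Ma,b,c]$ of discriminant $\delta$ with $b\equiv r\pmod{2M}$ and $\gcd(a,b,c)=1$ fall into at most $2^{\omega(M)}h(\delta)$ classes under $\Gamma_0(M)$, where $h(\delta)$ is the class number \cite[\S I.1]{GKZ}.
\end{itemize}
If instead $\gcd(a,b,c)=f$, then $b/f$ has at most $f$ possible values modulo $2M$, and $h(\delta/f^2)\ll|\delta/f^2|^{1/2+\eps}$. So, without the gcd condition, the number of classes of definite forms with given $\delta$ and $r$ is
\begin{equation}\label{gkz}
O\bigl(M^\eps|\delta|^{1/2+\eps}\bigr).
\end{equation}

\section{Proofs}

We begin with the lower bound. Let $f=\prod\eta(dz)^{r_d}$ lie in $M_k(N)$. Let $p\mid N$, and put $M=N_{<p}$ and $R=N/M$. Write
\[
f(z)=\prod_{e\mid R}f_e(ez),\qquad f_e(z)=\prod_{d\mid M}\eta(dz)^{r_{de}} .
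\]
For $c\mid M$, let $x_e(c)=\sum_{d\mid M}a(c,d)r_{de}$. This is a positive multiple of $\ord_c(f_e)$.

\begin{lem}\label{layers}
Suppose that $5k\Phi(N)w_M(c)<p$. Then $x_e(c)\ge0$ for all $e\mid R$. If moreover $\ord_{ce'}(f)=0$ for some $e'\mid R$, then $x_e(c)=0$ for all $e$.
\end{lem}

\begin{proof}
Let $y=A_Nr$, which has nonnegative entries. The valence formula says that $\sum_{c'\mid N}y_{c'}\phi(g_{c'})/g_{c'}=2k\psi(N)/N$. Hence $\sum y_{c'}\le2k\Phi(N)$. We also have
\[
y_{ce'}=\sum_{e\mid R}a(e',e)\,x_e(c).
\]
The diagonal entries of $A_R^{-1}$ are positive. Its other entries have absolute value at most
\[
\frac1p\prod_\ell\frac{\ell^2+1}{\ell^2-1}=\frac5{2p}.
\]
Therefore $x_e(c)\ge-5k\Phi(N)/p>-1/w_M(c)$. Since $w_M(c)x_e(c)$ is an integer, $x_e(c)\ge0$. The last assertion follows because every $a(e',e)$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
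Suppose that $N>1$ and that $M_k(N)$ is spanned.

First choose $p\mid N$ with $\rho(N)=p/M$, where $M=N_{<p}$. We may assume that $5k\Phi(N)M<p$, since otherwise $k\gg\rho(N)N^{-\eps}$. Put $m=\lceil p/24\rceil$.

By Lemma~\ref{layers}, each layer $f_e$ of an eta-quotient $f\in M_k(N)$ is holomorphic. If $e>1$, then $e\ge p$, so $f_e(ez)$ either has order at least $p/24$ at $\infty$ or equals $1+O(q^p)$. Thus, modulo $q^m$, the form $f$ is either $0$ or a holomorphic eta-quotient $f_1$ of level $M$ and weight at most $k$.

Sort these $f_1$ by their weight and by the three quantities in \eqref{newman}, taken modulo $24$, $24$ and squares. There are at most $576(2k+1)2^{\omega(M)}$ classes. Within a class, ratios are functions on $X_0(M)$, so by the valence formula each class spans a space of dimension at most $1+k\psi(M)/12$. The image of $M_k(N)$ modulo $q^m$ therefore has dimension $O(k^2MN^\eps)$.

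On the other hand, $M_2(p)$ contains forms of all orders $0,\dots,g$ at $\infty$, and $g+1\ge(p-1)/12\ge p/24$. Multiplying by a power of the form of order $0$, we see that the image has dimension $m$. Hence $k\gg\rho(N)^{1/2}N^{-\eps}$.

We turn to $\rho(N^*)$. Since $\rho(N^*)\le P$, we may assume that $N$ is not squarefree and that $P>13$. Choose $p\le P$ with $\rho(N^*)=p/(N^*)_{<p}$, and let $M=N_{<p}$. Take $c=\prod_{\ell\mid M}\ell^{\lfloor\ord_\ell(M)/2\rfloor}$, so that $w_M(c)=(N^*)_{<p}$. It suffices to derive a contradiction from $5k\Phi(N)w_M(c)<p$.

Let $\xi$ be the cusp $1/(cP)$. Let $v=\prod\eta(dz)^{r_d}$ be the ratio of two eta-quotients in $M_k(N)$ that do not vanish at $\xi$. By Lemma~\ref{layers}, the exponents of $v$ satisfy $x_e(c)=0$ for all $e\mid R$.

We compute $v(\xi)^{24}$ from \eqref{lead}. For $d\mid M$ and $e\mid R$, write $c/d=c_1/d_1$ and $P/e=e_1/(P^ie_2)$ in lowest terms, with $P\nmid e_2$. The factor $\Delta(dez)$ contributes a rational number times a root of unity. The $P$-primary part of this root of unity is $e(\overline{c_1d_1e_1e_2}/P^i)$. For fixed $e$, we have $\sum_dr_{de}/(c_1d_1)=x_e(c)=0$, so these parts cancel. Thus $v(\xi)^{24}$ is a rational multiple of a root of unity of order prime to $P$.

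Let $\tau$ be a Galois automorphism that fixes all roots of unity of order prime to $P$ and has order $P-1$ on $\Q(e(1/P))$. Then $\tau$ multiplies $v(\xi)$ by a $24$th root of unity, which $\tau$ fixes. So $\tau^{24}$ fixes $v(\xi)$. Since $P\mid g_{cP}$ and $(P-1)\nmid24$, the cusp $\xi'=\tau^{24}\xi$ differs from $\xi$. But $v(\xi')=v(\xi)$ for every such $v$, and an eta-quotient that vanishes at $\xi$ also vanishes at $\xi'$.

The pairs of constant terms of eta-quotients at $\xi$ and $\xi'$ therefore span at most a line. Eisenstein series realize every pair, even for $k=2$, since there are at least three cusps. This is a contradiction.
\end{proof}

For the upper bound, fix $N_0$ with $\kappa(N_0)<\infty$. Implied constants may now depend on $N_0$. A form of weight $k\equiv2\pmod{12}$ vanishes at every elliptic point, and an eta-quotient does not. Hence multiples of $N_0$ have no elliptic points. The next three lemmas allow us to raise the exponent of a prime in the level.

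\begin{lem}\label{cusps}
Let $N_0\mid L$, let $L^\flat=\prod_\ell\ell^{\lceil\ord_\ell(L)/2\rceil}$, and let $\sigma=\rho(L^\flat)$. There is $K\ll\sigma L^\eps$ such that, for all $k\ge K$ and all $s\mid L$,
\[
M_k(L)=\cH_k(L)+\Delta(sz)M_{k-12}(L).
\]
\end{lem}

\begin{proof}
Fix $c\mid L$, and write $w=w_L(c)$ and $\Phi=\Phi(L)$. The number $w$ is a multiple of $L^\flat$ with the same prime factors, so $\rho(w)\le\sigma$ by \eqref{rho}. For $c'\mid L$, put $o_{c'}(f)=\ord_{c'}(f)/w_L(c')$. Note that $0<o_{c'}(\Delta(dz))\le1$.

We first construct functions that separate the cusps with denominator $c$. Let $\ell^j\,\|\,c$, let $1\le i\le\ord_\ell(g_c)$, and let $d$ be a divisor of $L$ prime to $\ell$. The function
\begin{equation}\label{ratio}
\Delta(d\ell^{j+i}z)/\Delta(d\ell^{j-i}z)
\end{equation}
has level $L$ and has order zero at $1/c$. Write $c/(\ell^jd)=c_1/d_1$ in lowest terms. By \eqref{lead} and the Chinese remainder theorem, its value at $1/c$ is a nonzero rational multiple of
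\[
e\Bigl(\frac{\overline{c_1}}{d_1\ell^i}-\frac{\overline{c_1\ell^i}}{d_1}\Bigr)=e\Bigl(\frac{\overline{c_1d_1}}{\ell^i}\Bigr).
\]
As $d$ varies, $c_1d_1$ runs over all divisors of $w'$, the prime-to-$\ell$ part of $w$. We thus obtain $e(\overline{w'}\,b/\ell^i)$ for every $b\mid w'$.

By Lemma~\ref{digits}, each positive integer less than $\ell$ is a sum of at most $\sigma\log_2(2\ell)$ divisors of $w$. These divisors are less than $\ell$, so they divide $w'$. Now expand in base $\ell$, for each $\ell\mid g_c$. For every $g_c$th root of unity $\zeta$, we get a product $v_\zeta$ of at most $Y=2\sigma\log_2L$ functions \eqref{ratio} whose value at $1/c$ lies in $\Q^\times\zeta$.

The $v_\zeta$ are defined over $\Q$, and their values span the field of definition of the cusp $1/c$. Their restrictions therefore span all complex functions on the cusps with denominator $c$. Also $o_{c'}(v_\zeta)\ge-Y$ for every $c'$.

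Next we prescribe orders of vanishing. Define a vector $y$ by $y_c=-\Phi$ and $y_{c'}=Y+1+\Phi$ for $c'\ne c$. Round the entries of $A_L^{-1}y$ to get an integer vector $r$. Then $A_Lr$ differs from $y$ by at most $\Phi$ in each entry. So $h=\prod\Delta(dz)^{r_d}$ satisfies
\[
-2\Phi\le o_c(h)\le0,\qquad o_{c'}(h)\ge Y+1\quad(c'\ne c).
\]
Its weight is $O(d(L)\Phi(Y+\Phi))$. Let $0\le m<w$. By Lemma~\ref{digits}, we can multiply $h$ by $O(\Phi+\sigma\log L)$ forms $\Delta(dz)$ to obtain $h_m$ with $\ord_c(h_m)=m$.

The eta-quotients $h_mv_\zeta$ are holomorphic and have weight $O(\sigma L^\eps)$. In each even weight at least $\kappa(N_0)$, some holomorphic eta-quotient of level $N_0$ is nonzero at the cusps with denominator $c$, because $\cL$ has no base points. After multiplying by one of these, we may give the $h_mv_\zeta$ any even weight $k\ge K$, where $K\ll\sigma L^\eps$.

For fixed $c$ and $m$, these forms have order $m$ at the cusps with denominator $c$, and their leading coefficients there span $\C^{\phi(g_c)}$. At every other denominator $c'$, they vanish to order at least $w_L(c')$. By triangularity, any form in $M_k(L)$ can be corrected by an element of $\cH_k(L)$ so that $\ord_c\ge w_L(c)$ for all $c$. The result is divisible by $\Delta(sz)$.
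\end{proof}

\begin{lem}\label{fiber}
If $\Gamma_1$ and $\Gamma_2$ have finite index in $\SL_2(\Z)$ and contain $-I$, then
\[
\Delta\cdot M(\Gamma_1\cap\Gamma_2)\subseteq M(\Gamma_1)\,M(\Gamma_2).
\]
\end{lem}

\begin{proof}
The ring $M(\Gamma_1)$ is a normal domain of dimension two, finite over $\C[E_4,E_6]$. It is therefore free, of rank $[\SL_2(\Z):\Gamma_1]$. Let $u_i$ be a homogeneous basis, and let $u_i^\vee$ be the dual basis for the trace form.

Away from $\Delta=0$, the spectra of the two rings parametrize lattices in $\C$ with and without $\Gamma_1$-structure, so the extension is \'etale there. Over $\Delta=0$ the ramification is tame. Hence the different divides $\Delta$, and $\Delta u_i^\vee\in M(\Gamma_1)$.

Let $\gamma$ run over $\Gamma_1\backslash\SL_2(\Z)$. By duality, the square matrix $(u_i|\gamma)$ is inverse to the transpose of $(u_i^\vee|\gamma)$. So $\sum_iu_i^\vee\cdot(u_i|\gamma)$ equals $1$ for $\gamma\in\Gamma_1$ and $0$ otherwise. For $f\in M(\Gamma_1\cap\Gamma_2)$, this gives
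\[
\Delta f=\sum_i\Delta u_i^\vee\sum_{\gamma\in(\Gamma_1\cap\Gamma_2)\backslash\Gamma_2}(u_if)|\gamma .
\]
The inner sums lie in $M(\Gamma_2)$.
\end{proof}

\begin{lem}\label{double}
If $N_0\mid L_1$, $s\mid L_1$ and $L=sL_1$, then
\[
\kappa(L)\le2\kappa(L_1)+O\bigl(\rho(L^\flat)L^\eps\bigr).
\]
\end{lem}

\begin{proof}
Let $\beta=\mat s001$. The groups $\Gamma_0(L_1)$ and $\beta^{-1}\Gamma_0(L_1)\beta$ lie in $\beta^{-1}\SL_2(\Z)\beta$, and their intersection is $\Gamma_0(L)$. By Lemma~\ref{fiber},
\[
\Delta(sz)M(\Gamma_0(L))\subseteq M(\Gamma_0(L_1))\cdot\bigl(M(\Gamma_0(L_1))|V(s)\bigr).
\]
The form $\Delta(sz)$ belongs to both factors on the right. Let $j=\lceil\kappa(L_1)/12\rceil$, and multiply each factor by $\Delta(sz)^j$. This shows that $\Delta(sz)^{2j+1}M(\Gamma_0(L))$ lies in the span of the holomorphic eta-quotients. Applying Lemma~\ref{cusps} $2j+1$ times, we get $M_k(L)=\cH_k(L)$ for $k\ge K+24j$.
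\end{proof}

The next four lemmas allow us to introduce a new prime. Let $N_0\mid M$ and $p\nmid M$. Put $\Gamma=\Gamma_0(M)$, $X=X_0(M)$ and $\mu=\psi(M)$, and let $g$ be the genus of $X$. On the surface $S=X\times X$, let $H$ be the sum of a horizontal and a vertical fiber.

For a rational matrix $\alpha$ of positive determinant, let $C_\alpha\subset S$ be the closure of the image of $z\mapsto(z,\alpha z)$. It has degree $n(\alpha)=[\Gamma:\Gamma\cap\alpha^{-1}\Gamma\alpha]$ over each factor. Let $T$ be the curve obtained from $\alpha z=pz$. It is the Hecke correspondence $T_p$, and its normalization is $X'=X_0(Mp)$. Above each cusp of $X$ there are two cusps of $X'$. Their ramification indices over the two factors of $S$ are $(1,p)$ and $(p,1)$.

\begin{lem}\label{small}
Let $\ell\nmid M$. Let $D$ be an effective divisor on $S$ that is defined over $\Q$ and contains no fiber. If $H\cdot D<\mu/(500\ell)$, then every geometric component of $D$ is some $C_\alpha$.
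\end{lem}

\begin{proof}
View $D$ as a map on divisors of $X$, and put $U=T_\ell\circ D$ and $W=D\circ T_\ell$. The endomorphism of $J_0(M)$ induced by $D$ is defined over $\Q$. Its reduction modulo $\ell$ therefore commutes with Frobenius and Verschiebung. Since reduction is injective on endomorphisms, it commutes with $T_\ell$.

Consequently $U(x)+W(x')$ and $W(x)+U(x')$ are linearly equivalent for all $x,x'\in X$. Their degree is at most $2(\ell+1)H\cdot D<7\mu/800$, which is below the gonality, so they are equal. Thus $U(x)-W(x)$ does not depend on $x$. For general $x$, neither $U(x)$ nor $W(x)$ meets the support of this fixed divisor. Hence $U=W$.

It follows that the finite set of non-cuspidal points in the images of the cusps under $D$ is stable under $T_\ell$. This set must be empty, because $z,\ell z,\ell^2z,\dots$ tends to a cusp. So, for $\operatorname{Im}z$ large, each branch of $D(z)$ has the form $\gamma w(z)$ with $\gamma\in\SL_2(\Z)$ and
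\[
w(z)=uz+v+\sum_{\theta>0}c_\theta\,e(\theta z),\qquad u\in\Q_{>0}.
\]
Here the exponents $\theta$ are rational with bounded denominator.

The branch determines $w$ up to adding an integer. It therefore has two invariants: the number $(\operatorname{Im}v)/u$, and the least $\theta$ with $c_\theta\ne0$, if there is one. Applying $T_\ell$ after $D$ replaces $w$ by functions $aw+b$ with $a\in\Q_{>0}$ and $b\in\Q$. This changes neither invariant. Applying $T_\ell$ before $D$ produces the branches $w(z/\ell)$ and $w(\ell z)$, which multiply the first and the second invariant, respectively, by $\ell$.

Since $U=W$, the finite set of values of each invariant is stable under multiplication by $\ell$. Hence $v$ is real and every $c_\theta$ is zero. By analytic continuation, each component of $D$ is the image of the graph of a real M\"obius transformation. It is finite over $X$, so this transformation lies in the commensurator ${\rm PGL}_2(\Q)^+$ of $\Gamma$.
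\end{proof}

\begin{lem}\label{intersect}
If $n=n(\alpha)<p$, then $T\cdot C_\alpha\ll(p+M)\,n\,(Mp)^\eps$.
\end{lem}

\begin{proof}
We first deal with the cusps. A branch of $C_\alpha$ there has ramification indices $e_1,e_2<p$ over the two factors. It meets a branch of $T$ of type $(1,p)$ with multiplicity $e_2$, and one of type $(p,1)$ with multiplicity $e_1$. At most one branch of each type passes through a given point. There are at most $\mu$ cusps, so their total contribution is at most $2n\mu$.

Let $\mathcal R$ be the ring of integer matrices $\mat ux{My}w$. Let $\mathcal R^\vee$ be the lattice of matrices
\[
\langle a,b,c,d\rangle=\mat a{b/M}cd,\qquad a,b,c,d\in\Z .
\]
Multiplying $\langle a,b,c,d\rangle$ by $\mat ux{My}w$ on the left and on the right gives, respectively,
\begin{equation}\label{mult}
\begin{split}
&\langle ua+xc,\ ub+Mxd,\ wc+Mya,\ wd+yb\rangle,\\
&\langle ua+yb,\ wb+Mxa,\ uc+Myd,\ wd+xc\rangle .
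\end{split}
\end{equation}
Scale $\alpha=\langle a_0,b_0,c_0,d_0\rangle$ so that it is primitive in $\mathcal R^\vee$. Put
\[
\nu=\det\alpha,\qquad M_1=\gcd(b_0,c_0,M),\qquad h=M/M_1 .
\]
We claim that
\begin{equation}\label{degree}
h\nu\le8^{\omega(M)}n\qquad\text{and}\qquad\ord_p(\nu)=0 .
\end{equation}

Let $K_\ell$ be the closure of $\Gamma$ in $\SL_2(\Z_\ell)$, and let $K'_\ell=K_\ell\cap\alpha^{-1}K_\ell\alpha$. By strong approximation, $n=\prod_\ell[K_\ell:K'_\ell]$. Fix $\ell$, and put $e=\ord_\ell(M)$, $i=\ord_\ell(h)$ and $j=\min(i,e-i)$.

Direct computation shows that $\mat1x01\in K'_\ell$ requires $xa_0^2/\nu$ and $xc_0^2/(M\nu)$ to be integral. Likewise $\mat10{Mx}1\in K'_\ell$ requires $xd_0^2/\nu$ and $xb_0^2/(M\nu)$ to be integral. One of $a_0,b_0,c_0,d_0$ is a unit. If $i>0$, then one of $b_0,c_0$ has valuation $e-i$. So $K'_\ell$ meets one of these two unipotent groups in a subgroup of index at least
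\[
\ell^{\ord_\ell(\nu)+\max(0,\,2i-e)}.
\]

Suppose that $j>0$. Then $\ell^j$ divides $b_0$ and $c_0$, so $a_0$ or $d_0$ is a unit. Let $\alpha\gamma=\gamma'\alpha$, where $\gamma,\gamma'\in K_\ell$ have upper left entries $u,u'$. The diagonal entries in \eqref{mult} give $u\equiv u'\pmod{\ell^j}$, and the other two entries give $uu'\equiv1\pmod{\ell^i}$. Thus $u^2\equiv1\pmod{\ell^j}$. The image of $K'_\ell$ under the surjection $K_\ell\to(\Z/\ell^j\Z)^\times$, $\gamma\mapsto u$, therefore has index at least $\ell^j/8$. The kernel of this surjection contains both unipotent groups.

Since $j+\max(0,2i-e)=i$, we obtain $[K_\ell:K'_\ell]\ge\ell^{\ord_\ell(h\nu)}/8$ in all cases. The factor $8$ is unnecessary if $\ell\nmid M$. As $n<p$, this proves \eqref{degree}.

Away from the cusps, a branch of $C_\alpha$ and a branch of $T$ lift to the graphs of matrices $\alpha'\in\Gamma\alpha\Gamma$ and $\pi\in\mathcal R$, with $\det\pi=p$. These are distinct automorphisms of $\H$, so their graphs meet transversally. If they meet over $z$, then
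\[
\gamma=p\pi^{-1}\alpha'=\langle a,b,c,d\rangle\in\mathcal R^\vee
\]
is elliptic, fixes $z$, and has determinant $p\nu$.

By \eqref{degree}, $\gamma$ has rank one modulo $p$. Since $\pi\gamma\equiv0\pmod p$, the matrix $\gamma$ determines the row space of $\pi$ modulo $p$, and hence the coset $\Gamma\pi$. So the $\Gamma$-conjugacy class of $\gamma$ determines the point and the pair of branches. It remains to count these classes.

By \eqref{mult}, we have $(b,c)\equiv(ub_0,wc_0)\pmod M$ for some $u,w$ with $uw\equiv p\pmod M$. Therefore $M_1$ divides $b$ and $c$, and $bc/M_1^2\equiv pb_0c_0/M_1^2\pmod h$. Comparing determinants gives $ad\equiv pa_0d_0\pmod{M_1}$. Put $t=a+d$. Then
\begin{equation}\label{cong}
(2a-t)^2\equiv t^2-4pa_0d_0\pmod{4M_1},\qquad|t|<2\sqrt{p\nu}.
\end{equation}

For given $t$, this has $O(M^\eps f)$ solutions $a$ modulo $M_1$, where $f^2$ is the largest square dividing both $4M_1$ and $t^2-4pa_0d_0$. For given $f$, the condition $f^2\mid t^2-4pa_0d_0$ confines $t$ to at most $2^{\omega(f)}$ classes modulo $f$. So the number of pairs $(t,a\bmod M_1)$ satisfying \eqref{cong} is
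\[
\ll M^\eps\sum_{f^2\mid4M_1}f\Bigl(1+\frac{\sqrt{p\nu}}f\Bigr)\ll M^\eps\bigl(\sqrt{M_1}+\sqrt{p\nu}\bigr).
\]

The class of $\gamma$ is determined by $t$ and the $\Gamma$-class of the definite integral form
\[
[\,hc,\ h(t-2a),\ -b/M_1\,].
\]
This form has discriminant $h^2(t^2-4p\nu)$, and its first coefficient is divisible by $M$. Its middle coefficient modulo $2M$ is determined by the pair $(t,a\bmod M_1)$. By \eqref{gkz} and \eqref{degree}, the number of classes of $\gamma$ is
\[
\ll(Mp)^\eps\,h\sqrt{p\nu}\,\bigl(\sqrt{M_1}+\sqrt{p\nu}\bigr)=(Mp)^\eps\bigl(\sqrt{pMh\nu}+ph\nu\bigr).
\]
A second use of \eqref{degree} finishes the proof.
\end{proof}

\begin{lem}\label{nef}
There is $B\ll(p+M)(Mp)^\eps$, with $B\ge p+1$, such that $BH-T$ is nef.
\end{lem}

\begin{proof}
We must show that $T\cdot D\le B\,H\cdot D$ for all curves $D$. It is enough to test curves over $\overline\Q$. Since $T$ and $H$ are Galois invariant up to numerical equivalence, we may take $D$ to be reduced and irreducible over $\Q$. Fibers satisfy the inequality, so we exclude them.

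Let $d_1,d_2$ be the degrees of $D$ over the two factors, and let $d=d_1+d_2=H\cdot D$. Write $D^\circ$ and $T^\circ$ for the components orthogonal to both fibers. Then
\[
T\cdot D=(p+1)d+T^\circ\cdot D^\circ,\qquad-(T^\circ)^2=\operatorname{tr}\bigl(T_p^2\mid H^1(X)\bigr)\le8pg .
\]
If $g=0$, we are done. Otherwise, for a geometric component $C$ of $D$ with degrees $c_1,c_2$, adjunction and the Hurwitz formula give $C^2\ge-(2g-2)\min(c_1,c_2)$. Hence $D^2\ge-gd$, and
\[
-(D^\circ)^2=2d_1d_2-D^2\le d^2/2+gd .
\]
The Hodge index theorem now gives
\[
T\cdot D\le(p+1)d+\sqrt{8pg(d^2/2+gd)}\le(2p+g+1)d+g\sqrt{8pd}.
\]

Let $\ell\ll\log M$ be the least prime not dividing $M$. If $d\ge p$, the last term is at most $3gd$. If $d\ge\mu/(500\ell)$, it is $O(d\sqrt{\ell p\mu})$. Both bounds are acceptable. In the remaining case, Lemma~\ref{small} shows that the components of $D$ are curves $C_\alpha$ with $n(\alpha)<p$. Lemma~\ref{intersect} then applies to each of them.
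\end{proof}

\begin{lem}\label{newprime}
If $N_0\mid M$ and $p\nmid M$, then
\[
\kappa(Mp)\le2\kappa(M)+O\bigl((1+p/M)(Mp)^\eps\bigr).
\]
\end{lem}

\begin{proof}
Let $a,b\ge2+6B/\mu$ be integers, and put $m=a+b+5$. We will show that
\begin{equation}\label{products}
M_{2m}(Mp)=\sum_{j=0}^5M_{2(a+j)}(M)\cdot\bigl(M_{2(b+5-j)}(M)|V(p)\bigr).
\end{equation}
The lemma follows on taking $2a,2b\ge\kappa(M)$.

Let $\cL_j=\cL^{a+j}\boxtimes\cL^{b+5-j}$ on $S$. Both projections pull $\cL$ back to the logarithmic canonical bundle $\cL'$ of $X'$, so each $\cL_j$ pulls back to $\cL'^m$. By Lemma~\ref{nef}, the class $\cL_j-T-K_S$ is ample. Kodaira vanishing gives $H^1(S,\cL_j(-T))=0$. The $j$th summand in \eqref{products} is therefore all of $H^0(T,\cL_j)\subseteq H^0(X',\cL'^m)$.

Let $\mathfrak c$ be the conductor of $X'\to T$, and let $g'$ be the genus of $X'$. Then
\[
\deg\mathfrak c+2g'-2=T^2+K_S\cdot T\le2(p+1)^2+4g(p+1).
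\]
This is less than $\deg\cL'^m=m(p+1)\mu/6$. So $H^1(X',\cL'^m(-\mathfrak c))=0$, and sections of $\cL'^m$ can be prescribed freely modulo $\mathfrak c$.

Now consider a singular point of $T$. Every branch through it is smooth, and there are at most six branches. At a pair of cusps there are at most two. Elsewhere the branches inject into the set of kernels of $p$-isogenies between two fixed elliptic curves. There are at most six such kernels, because a positive definite integral form of rank at most two represents a prime at most twelve times.

Choose local generators of $\cL$ on the two factors, and let $t$ be the ratio of their pullbacks to $X'$. Then $t$ takes distinct values at the points of $X'$ above our singular point. At cusps, suitable generators give the values $p$ and $1/p$. Elsewhere the values are essentially the slopes of the branches, and an automorphism of $\H$ is determined by its value and derivative at one point.

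By Nakayama's lemma, $1,t,\dots,t^5$ generate $\cO_{X'}$ as an $\cO_T$-module near the singular point. In other words, $\cL'^m$ is locally the sum of its subsheaves $\cL_j|_T$.

Given $f\in H^0(X',\cL'^m)$, decompose it in this way at each singular point. Choose global sections $f_j$ of $\cL'^m$ that agree with the local summands modulo $\mathfrak c$. Then $f_j\in H^0(T,\cL_j)$. The difference $f-\sum f_j$ vanishes modulo $\mathfrak c$, so it lies in $H^0(T,\cL_0)$. This proves \eqref{products}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Start at level $N_0$. Take the primes $p\mid N$ in increasing order, and raise the exponent of each to $\ord_p(N)$.

If $p\nmid N_0$, first apply Lemma~\ref{newprime}. The current level $M$ is a multiple of $N_{<p}$, so $p/M\le\rho(N)$.

Then apply Lemma~\ref{double} at most $\lceil\log_2\ord_p(N)\rceil$ times, at most doubling the exponent of $p$ each time. These steps occur only when $p\le P$. For a level $L$ reached in such a step, we have $(L^\flat)_{<\ell}=(N^*)_{<\ell}$ for all $\ell\le p$. Every larger prime factor of $L$ divides $N_0$. By \eqref{rho}, $\rho(L^\flat)\le\max(\rho(N^*),N_0)$.

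Thus each step at most doubles $\kappa$ and adds $O(N^\eps(\rho(N)+\rho(N^*)))$. If there are $J$ steps, then
\[
2^J\le\prod_{p\mid N}4\ord_p(N)\le4^{\omega(N)}d(N)\ll N^\eps .
\]
The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Under the hypothesis, $N^*$ divides $N$ and has the same prime factors. So $\rho(N)\le\rho(N^*)$ by \eqref{rho}, and Theorem~\ref{main} applies with $\eps/2$ in place of $\eps$. If $N=n^2$ and $\gcd(n,6)>1$, then $N^*=n$, and $N$ is a multiple of $4$ or of $9$.
\end{proof}

Finally, we count the eta-quotients of a given weight. The first assertion of the next lemma is a form of \cite[Theorem 2]{RW} that does not depend on the level.

\begin{lem}\label{count}
Let $n=2k$. Every eta-quotient in $M_k(N)$ satisfies $\sum|r_d|\ll n(\log n)^4$. The number of these eta-quotients is at most
\[
d(N)^n\exp\bigl(O(n^5\log\log10N)\bigr).
\]
\end{lem}

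\begin{proof}
Write $\|\cdot\|$ for the sum of the absolute values of the entries of a vector. Rescale the columns of $A_N^{-1}$ to get vectors $E_c$ whose entries sum to $1$. Holomorphy means that $r=\sum_c\lambda_cE_c$ with $\lambda_c\ge0$ and $\sum\lambda_c=n$.

Each $E_c$ is a tensor product of local vectors with sum $1$. Their nonzero entries are $(\ell,-1)/(\ell-1)$, in some order, or $(-\ell,\ell^2+1,-\ell)/(\ell-1)^2$. These have norm at most $b_\ell=((\ell+1)/(\ell-1))^2$.

For a set $\Sigma$ of primes, let $r^\Sigma$ be obtained by adding together the $r_d$ for which $d$ has a given $\Sigma$-part. This operation deletes the tensor factors outside $\Sigma$. Hence $\|r^\Sigma\|\le n\prod_{\ell\in\Sigma}b_\ell$.

Let $\Lambda=\|r\|$. The support of $r$ has at most $\Lambda$ elements, so they are distinguished by their $\Sigma$-parts for some $\Sigma$ with $|\Sigma|<\Lambda$. By Mertens' theorem, $\Lambda=\|r^\Sigma\|\ll n(\log2\Lambda)^4$. This gives the first assertion.

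Let $y=C_0n^3$ with $C_0$ large, and let $U$ be the set of primes up to $y$. Put $B_0=\prod_{\ell\in U}b_\ell\ll(\log y)^4$. Divide $r$ into \emph{slices} according to the part of $d$ composed of primes greater than $y$. We claim that at most $n$ slices are nonzero.

Choose a set $\Sigma$ of fewer than $\Lambda$ primes greater than $y$ that distinguishes the nonzero slices. Then $r^{U\cup\Sigma}$ has the same nonzero slices as $r$. In its expression as a combination of tensor products, replace each local vector at a prime of $\Sigma$ by the unit vector at its positive entry. Call the result $r'$. We have
\[
\|r^{U\cup\Sigma}-r'\|\le\delta:=nB_0\Bigl(\prod_{\ell\in\Sigma}b_\ell-1\Bigr)\ll\frac{nB_0\Lambda}y .
\]
For $C_0$ large enough, $(B_0+1)\delta<1$.

Each slice of $r'$ is a nonnegative combination of vectors with sum $1$ and norm at most $B_0$. So its norm is at most $B_0$ times its sum. If a slice of $r^{U\cup\Sigma}$ has sum at most $0$, then the corresponding slice of $r'$ has sum at most $\delta$. The original slice then has norm at most $(B_0+1)\delta<1$. Being integral, it is zero. Every nonzero slice thus has sum at least $1$, which proves the claim.

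There are at most $d(N)^n$ ways to choose the positions of $n$ slices. After that, $r$ is a sum of $O(n(\log n)^4)$ signed unit vectors, and each has at most $2n(1+\log_2N)^y$ possibilities. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We may assume that $N$ is large. Multiplication by a nonzero form of weight $2$ is injective, so $\dim M_k(N)\ge\dim M_2(N)\gg N$. Let $n=2k$ and $t=\log\log N$. If $M_k(N)$ is spanned, Lemma~\ref{count} gives
\[
\log N\le n\log d(N)+O(n^5t).
\]
Ramanujan \cite{Ramanujan} proved that $\log d(N)\le(\log N)(t^{-1}\log2+O(t^{-2}))$. If $\log N\le2^n$, we are done. Otherwise $n\ll t$, and dividing by $\log N$ gives
\[
1\le\frac{n\log2}t+O\Bigl(\frac1t\Bigr).
\]
Hence $t\le n\log2+O(1)$, which says that $\log N\ll4^k$. All the constants are effective. The last assertion is the case $k=2$.
\end{proof}

\end{document}
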